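\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Haus}{{\mathscr H}^{n-1}}
\newcommand{\Per}{{\sf P}}
\newcommand{\I}{{\sf I}}
\newcommand{\J}{{\sf J}}
\newcommand{\LL}{{\sf L}}
\newcommand{\F}{\mathcal F}
\newcommand{\BV}{\mathcal{BV}}
\newcommand{\uno}{{\bf 1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{$BMO$-type norms related to the jumps of functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambrosio, Bourgain, Brezis and Figalli computed, on characteristic functions, the limit of an isotropic $BMO$-type norm built on at most $\epsilon^{1-n}$ cubes of side $\epsilon$. We compute the limit on every $BV$ function, with no restriction on the Cantor part, for cells of any shape and any set of orientations. We obtain in particular the exact value of the original seminorm of Bourgain, Brezis and Mironescu on all measurable sets. We also extend the criterion for finite perimeter to integer-valued functions, and we characterize the closure of $BV$ in terms of the limit formula.
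\end{abstract}

\maketitle

\section{Introduction}

Let $Q=(0,1)^n$, $n\geq 2$. Write $f_E$ for the mean of $f$ on $E$, and $\osc(f,E):=|E|^{-1}\int_E|f-f_E|\,dx$. Bourgain, Brezis and Mironescu \cite{BBM} introduced the seminorms
$$
[f]_\epsilon:=\epsilon^{n-1}\sup_{\F}\sum_{V\in\F}\osc(f,V),\qquad [f]:=\limsup_{\epsilon\to0}\,[f]_\epsilon,
$$
where $\F$ runs over the families of at most $\epsilon^{1-n}$ disjoint translates of $\epsilon Q$ inside $Q$. Their space $B_0$, on which $[f]=0$, contains $VMO$, $W^{1,1}$ and $W^{1/p,p}$, but no nonconstant $\Z$-valued function.

Ambrosio, Bourgain, Brezis and Figalli \cite{ABBF} studied the variant $\I_\epsilon$ on $\R^n$ in which the cubes may be rotated. Their main theorem, where $\Per$ denotes the perimeter, is
\begin{equation}\label{eq:abbf}
\lim_{\epsilon\to0}\I_\epsilon(\uno_A)=\frac12\min\{1,\Per(A)\}\qquad\text{for every measurable $A\subset\R^n$.}
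\end{equation}
They deduced that $[\uno_A]$ is comparable to $\min\{1,\Per(A,Q)\}$. This leaves two questions. What is the value of $[\uno_A]$? What replaces \eqref{eq:abbf} for functions with more than two values?

Most later work drops the bound on the number of cubes. The limit is then $\frac14|D^af|+\frac12|D^jf|$ on $SBV$ \cite{FMS,DFP}. It may fail to exist when $Df$ has a Cantor part \cite{DFP}, and on $BV$ one passes to the $\Gamma$-limit \cite{ABD1} or allows cubes of different sizes \cite{ABD2}. Other shapes were treated, again without the bound, by Ambrosio and Comi \cite{AC} for sets and in \cite{FFGS} for $SBV$. The bound is kept by Jia and Yan \cite{JY}, who extend \eqref{eq:abbf} to $L^q$ oscillations of characteristic functions. It is remarked in \cite{ABD1} that the bound is suited to detect only the jump part of $Df$. A related effect of superlinear powers is proved in \cite{Po,ALMO}.

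We answer both questions by one formula. Fix an open set $\Omega\subset\R^n$, a nonempty bounded open set $D\subset\R^n$, and a nonempty set $G\subset O(n)$. No regularity or connectedness is assumed. An \emph{$\epsilon$-cell} is a set $V=x+\epsilon OD$ with $O\in G$, and $\hat V$ is its convex hull. An \emph{$\epsilon$-packing} is a finite, possibly empty, family of disjoint $\epsilon$-cells with $\hat V\subset\Omega$. If $D$ or $\Omega$ is convex, the last condition just means $V\subset\Omega$. Let $\mathcal L$ be the space of functions $f:\Omega\to\R^m$ that are integrable on bounded subsets of $\Omega$, and let $\BV:=\{f\in\mathcal L:|Df|(\Omega)<\infty\}$. For $f\in\mathcal L$ and $M>0$ set
$$
\I^M_\epsilon(f):=\epsilon^{n-1}\sup\Bigl\{\sum_{V\in\F}\osc(f,V):\ \F\text{ an $\epsilon$-packing},\ \#\F\leq M\epsilon^{1-n}\Bigr\}.
$$
Both $[f]_\epsilon$ and $\I_\epsilon(f)$ are special cases, with $M=1$.

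The limit depends on a packing problem along a hyperplane, in which every cell has a price $\lambda$. For a unit vector $\nu$ let $H_\nu:=\{x\cdot\nu>0\}$ and $w_\nu(V):=\osc(\uno_{H_\nu},V)$. For $a,\lambda\geq0$ define
\begin{equation}\label{eq:phi}
\varphi(a,\nu,\lambda):=\sup_{U,\F}\frac1{\Haus(U)}\sum_{V\in\F}\bigl(a\,w_\nu(V)-\lambda\bigr),
\end{equation}
where $U$ is an open $(n-1)$-dimensional cube in $\nu^\perp$ and $\F$ is a finite disjoint family of $1$-cells in the cylinder $U+\R\nu$. The case $\lambda=0$ corresponds to the density of \cite{AC}. We write $J_f$ for the jump set of $f$, $\nu_f$ for its normal, and $j_f:=|f^+-f^-|$. Our main result is:

\begin{theorem}\label{thm:main}
Let $M>0$.
\begin{itemize}
\item[(i)] For every $f\in\BV$,
\begin{equation}\label{eq:main}
\lim_{\epsilon\to0}\I^M_\epsilon(f)=\inf_{\lambda>0}\Bigl\{\lambda M+\int_{J_f}\varphi(j_f,\nu_f,\lambda)\,d\Haus\Bigr\}.
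\end{equation}
\item[(ii)] If $f\in\mathcal L\setminus\BV$ is $\Z$-valued, then $\liminf_{\epsilon\to0}\I^M_\epsilon(f)\geq M/2$.
\end{itemize}
In particular $\lim_\epsilon\I^M_\epsilon(\uno_A)$ exists for every measurable $A$. It is given by \eqref{eq:main} if $\Per(A,\Omega)<\infty$, and it equals $M/2$ otherwise.
\end{theorem}

For rotated cubes the formula is explicit. Let $j_f^*$ be the decreasing rearrangement of $j_f$ with respect to $\Haus$ on $J_f$.

\begin{corollary}\label{cor:iso}
Let $D=Q$ and $G=O(n)$. For every $f\in\BV$,
\begin{equation}\label{eq:iso}
\lim_{\epsilon\to0}\I^M_\epsilon(f)=\frac12\int_0^Mj_f^*(t)\,dt,
\end{equation}
and for every $\Z$-valued $f\in\mathcal L$,
\begin{equation}\label{eq:isoZ}
\lim_{\epsilon\to0}\min\Bigl\{\frac M2,\I^M_\epsilon(f)\Bigr\}=\frac12\min\bigl\{M,|Df|(\Omega)\bigr\}.
\end{equation}
\end{corollary}

Thus the cubes select the part of the jump set, of area at most $M$, where the jump is largest. Since $\I_\epsilon(\uno_A)\leq1/2$, \eqref{eq:abbf} is a special case of \eqref{eq:isoZ}. Both statements are sharp, as we show in Section~\ref{sec:examples}. If $M$ tends to infinity as $\epsilon\to0$, however slowly, there is a $BV$ function with no limit. Without the truncation, the limit in \eqref{eq:isoZ} may fail to exist for a function with three values.

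We next return to the seminorm of \cite{BBM}. Let $Q_0:=(-\frac12,\frac12)^n$, let $\Delta(\nu)$ be the maximal density of a packing of $\nu^\perp$ by translates of the section $Q_0\cap\nu^\perp$, and set
$$
p(\nu):=\frac{\Delta(\nu)}{\Haus(Q_0\cap\nu^\perp)}.
$$
For $n\leq3$ these sections are segments, parallelograms or centrally symmetric hexagons, so that $\Delta\equiv1$.

\begin{theorem}\label{thm:bbm}
Let $\Omega=D=Q$ and $G=\{{\rm Id}\}$. Let $f\in BV(Q)$ and let $A\subset Q$ be measurable, so that $[f]$ and $[\uno_A]$ are the limits given by Theorem~\ref{thm:main} with $M=1$.
\begin{itemize}
\item[(i)] In every dimension,
\begin{gather*}
\frac27\int_0^1j_f^*\,dt\leq[f]\leq\frac12\int_0^1j_f^*\,dt,\\
\frac27\min\{1,\Per(A,Q)\}\leq[\uno_A]\leq\frac12\min\{1,\Per(A,Q)\}.
\end{gather*}
In particular $f\in B_0$ if and only if $Df$ has no jump part.
\item[(ii)] $[\uno_A]<1/2$ if and only if $\Per(A,Q)<\infty$ and $\int_{Q\cap\partial^*A}p(\nu_A)\,d\Haus<1$.
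\item[(iii)] If $n=2$, $\alpha:=\max_i|\nu_i|$ and $\kappa:=\min_i|\nu_i|/\alpha$, then
\begin{equation}\label{eq:plane}
\varphi(1,\nu,\lambda)=\alpha\max\Bigl\{0,\ \frac12-\lambda,\ \max_{1/2\leq s\leq1}\Bigl(\kappa s-\frac{\kappa^2s^3}2-\frac\lambda s\Bigr)\Bigr\},
\end{equation}
and the optimal constant in place of $2/7$ in {\rm (i)} is $16/\sqrt{1753}$.
\end{itemize}
\end{theorem}

For $\lambda=0$ the planar density is due to \cite{AC}. For $n\geq3$ we do not obtain a closed form for $\varphi$, nor the optimal constant in (i); see Remark~\ref{rem:open}.

Finally, we determine how far beyond $BV$ the formula extends. Its right-hand side has a natural meaning $\J^M(f)$ for all $f\in\mathcal L$, see \eqref{eq:J} below. Set $\langle f\rangle:=\limsup_\epsilon\I^1_\epsilon(f)$.

\begin{theorem}\label{thm:closure}
For every $f\in\mathcal L$ and $M>0$ one has $\liminf_\epsilon\I^M_\epsilon(f)\geq\J^M(f)$. Moreover, the following are equivalent:
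\begin{itemize}
\item[(a)] $\inf_{g\in\BV}\langle f-g\rangle=0$;
\item[(b)] $\lim_\epsilon\I^M_\epsilon(f)=\J^M(f)$ for all $M>0$, and $\J^M(f)=o(M)$ as $M\to\infty$.
\end{itemize}
\end{theorem}

The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:prelim} and~\ref{sec:main}. We first replace the bound on cardinality by a price per cell, with a relative error that vanishes uniformly in $f$. A cell is worth its price only where $|Df|$ has large $(n-1)$-dimensional density, and this removes the absolutely continuous and Cantor parts. The jump part is handled by blow-up. For infinite variation we use exactly bisected cells, an idea of \cite{ABBF}, and count them by a short separation argument. Theorems~\ref{thm:bbm} and~\ref{thm:closure} are proved in Section~\ref{sec:variants}, with the planar computation in the appendix.

\section{Notation and preliminary results}\label{sec:prelim}

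We may assume $0\in D$, and we set $d:={\rm diam}\,D$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$, $m$ and $D$. The map $\osc(\cdot,E)$ is a seminorm, and for $z\in\R^m$ and $E\subset F$,
\begin{equation}\label{eq:osc}
\osc(f,E)\leq\frac2{|E|}\int_E|f-z|\,dx,\qquad \osc(f,E)\leq2\frac{|F|}{|E|}\osc(f,F).
\end{equation}
Also, $\osc(\uno_A,E)=2t(1-t)\leq1/2$ with $t=|A\cap E|/|E|$. For a nonnegative function $h$ on a $\sigma$-finite measure space we have $\int(h-\lambda)^+=\int_0^\infty(h^*-\lambda)^+dt$, and hence
\begin{equation}\label{eq:rearr}
\int_0^Mh^*(t)\,dt=\inf_{\lambda>0}\Bigl\{\lambda M+\int(h-\lambda)^+\Bigr\}.
\end{equation}
For $M=1$ this is the norm of the Banach space $L^1+L^\infty$.

\subsection{$BV$ functions and jumps}

Recall that $x\in J_f$ if $f(x+r\,\cdot)$ converges in $L^1_{\rm loc}$, as $r\to0$, to $f^-(x)+(f^+(x)-f^-(x))\uno_{H_{\nu_f(x)}}$ with $f^+(x)\neq f^-(x)$. We use the following facts from \cite[Lemma~3.76, Theorem~3.78, Proposition~3.92]{AFP}.

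\begin{theorem}\label{thm:FV}
Let $f\in\BV$. Then $J_f$ is countably $\Haus$-rectifiable with normal $\nu_f$, and $|Df|=j_f\Haus$ on $J_f$. Outside $J_f$, $\Haus$-almost every point is a Lebesgue point of $f$. If a Borel set $B$ is $\sigma$-finite for $\Haus$, then $|Df|(B\setminus J_f)=0$.
\end{theorem}

The set where a finite measure has positive upper $(n-1)$-density is $\sigma$-finite for $\Haus$ \cite[Theorem~2.56]{AFP}. Therefore
\begin{equation}\label{eq:density}
\lim_{r\to0}r^{1-n}|Df|(B_r(x))=0\qquad\text{for $|Df|$-a.e. $x\in\Omega\setminus J_f$.}
\end{equation}

For general functions we need a weaker notion. A \emph{jump} of $f\in\mathcal L$ is a triple $(S,\nu,b)$, where $S\subset\Omega$ is a countably $\Haus$-rectifiable Borel set with $\Haus(S)<\infty$, $\nu$ is a Borel unit normal to $S$, $b:S\to\R^m$ is bounded and Borel, and
$$
e_r(x):=\osc\bigl(f-b(x)\uno_{x+H_{\nu(x)}},B_r(x)\bigr)\to0\quad\text{in $\Haus$-measure on $S$}
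$$
as $r\to0$. Here $e_r(x):=\infty$ if $B_r(x)\not\subset\Omega$. Taking the supremum over all jumps of $f$, we define
\begin{equation}\label{eq:J}
\begin{gathered}
\Phi^\lambda(f):=\sup_{(S,\nu,b)}\int_S\varphi(|b|,\nu,\lambda)\,d\Haus,\\
\J^M(f):=\inf_{\lambda>0}\bigl\{\lambda M+\Phi^\lambda(f)\bigr\}.
\end{gathered}
\end{equation}
If $f\in\BV$ and $S_t:=\{x\in J_f:1/t\leq j_f(x)\leq t\}$, then $(S_t,\nu_f,f^+-f^-)$ is a jump of $f$. We shall see in \eqref{eq:lagr} that $\J^M(f)$ is then the right-hand side of \eqref{eq:main}.

\subsection{The surface density}

By \eqref{eq:phi}, $\varphi$ is even in $\nu$, nondecreasing in $a$ and nonincreasing in $\lambda$. As a supremum of linear functions, it is subadditive and $1$-homogeneous in $(a,\lambda)$. Let $\mu(U)$ be the supremum of the sum in \eqref{eq:phi} for a fixed cube $U$.

\begin{lemma}\label{lem:phi}
One has
\begin{equation}\label{eq:phibounds}
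c\,(a/2-\lambda)^+\leq\varphi(a,\nu,\lambda)\leq C\,(a/2-\lambda)^+.
\end{equation}
For every cube $U\subset\nu^\perp$ of side $R$,
\begin{equation}\label{eq:rate}
\varphi(a,\nu,\lambda)-Ca/R\leq R^{1-n}\mu(U)\leq\varphi(a,\nu,\lambda).
\end{equation}
Moreover,
\begin{equation}\label{eq:cont}
|\varphi(a,\nu,\lambda)-\varphi(a',\nu',\lambda)|\leq C|a-a'|+Ca|\nu-\nu'|^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Only cells giving a positive term matter. They lie in the slab $\{|x\cdot\nu|<d\}$, so there are at most $2d\,\Haus(U)/|D|$ of them. Since $w_\nu\leq1/2$, this gives the upper bound in \eqref{eq:phibounds}. By continuity some cell has $w_\nu=1/2$, and it lies in the cylinder over a cube of side $2d$. This gives the lower bound.

For \eqref{eq:rate}, take a family with positive terms over any cube $U'\subset\nu^\perp$ and repeat it periodically along $\nu^\perp$. Each cell lies over $U+z$ for a set of $z\in\nu^\perp$ of measure at least $((R-d)^+)^{n-1}$. Averaging over $z\in U'$ we get
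$$
\mu(U)\geq\bigl((R-d)^+\bigr)^{n-1}\mu(U')/\Haus(U').
$$
Take the supremum over $U'$ and use $\varphi\leq Ca$.

The dependence on $a$ in \eqref{eq:cont} follows from subadditivity and \eqref{eq:phibounds}. For the dependence on $\nu$ we may assume $0<\eta:=|\nu-\nu'|\leq1$. Let $U\subset\nu^\perp$ be centered at $0$, with side $R=\eta^{-1/2}$. A family with positive terms over $U$ has at most $CR^{n-1}$ cells and lies in $B_{CR}$. Hence it lies in the cylinder over a cube in $(\nu')^\perp$ of side $(1+C\eta)R$. In $B_{CR}$ the half-spaces $H_\nu$ and $H_{\nu'}$ agree outside a slab of width $CR\eta$, so $|w_\nu-w_{\nu'}|\leq CR\eta$ on each of these cells. By \eqref{eq:rate},
$$
\varphi(a,\nu,\lambda)-Ca/R\leq(1+C\eta)^{n-1}\varphi(a,\nu',\lambda)+CaR\eta,
$$
and \eqref{eq:cont} follows by symmetry.
\end{proof}

\subsection{Replacing the bound on cardinality by a price}

For an $\epsilon$-packing $\F$ and $\lambda>0$ set
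$$
\LL^\lambda_\epsilon(f,\F):=\epsilon^{n-1}\sum_{V\in\F}\bigl(\osc(f,V)-\lambda\bigr),\qquad \LL^\lambda_\epsilon(f):=\sup_\F\LL^\lambda_\epsilon(f,\F)\geq0.
$$
The next lemma uses a rounding argument of Shapley--Folkman type.

\begin{lemma}\label{lem:dual}
For each $M>0$ there are numbers $\theta_\epsilon\to1$ such that, for all small $\epsilon$ and all $f\in\mathcal L$,
$$
\theta_\epsilon\inf_{\lambda>0}\bigl\{\lambda M+\LL^\lambda_\epsilon(f)\bigr\}\leq\I^M_\epsilon(f)\leq\inf_{\lambda>0}\bigl\{\lambda M+\LL^\lambda_\epsilon(f)\bigr\}.
$$
\end{lemma}

\begin{proof}
The second inequality is immediate. For the first, let $N:=M\epsilon^{1-n}\geq1$, and let $s_k$ be the supremum of $\sum\osc(f,V)$ over the $\epsilon$-packings with at most $k$ cells. We may assume $s_1<\infty$. The sequence $(s_k)_{k\geq0}$ is nondecreasing and $s_k\leq ks_1$. The infimum in the statement is $\epsilon^{n-1}$ times
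$$
\inf_{\lambda>0}\sup_k\bigl(s_k+\lambda(N-k)\bigr),
$$
which is the value at $N$ of the least concave majorant of $(s_k)$. This value is the supremum of
$$
\sigma:=(1-t)\sum_{V\in\F_0}\osc(f,V)+t\sum_{V\in\F_1}\osc(f,V)
$$
over $t\in[0,1]$ and packings $\F_0,\F_1$ with $(1-t)\#\F_0+t\,\#\F_1\leq N$.

Fix such $t,\F_0,\F_1$, and let $R:=N^{1/(2n)}$, which exceeds $d$ for small $\epsilon$. Lay down a grid of cubes of side $R\epsilon$ and discard the cells not contained in a single grid cube. By averaging over translations of the grid, we can arrange that the remaining cells contribute at least $(1-d/R)^n\sigma$.

To each of the finitely many grid cubes $B$ that contain a cell attach a variable $x_B\in[0,1]$. In $B$, give weight $x_B$ to the cells of $\F_1$ and weight $1-x_B$ to those of $\F_0$. Maximize the weighted sum of oscillations, subject to the total weight being at most $N$. The choice $x_B\equiv t$ is admissible, so the maximum is at least $(1-d/R)^n\sigma$. It is attained at a vertex of the admissible polytope, where at most one $x_B$ is not an integer.

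Round that variable in a direction that does not decrease the sum. The cells of weight $1$ now form a packing with at most $N+R^n/|D|$ cells. Keeping at most $\lfloor N\rfloor$ of them, those with the largest oscillation, we get
$$
s_{\lfloor N\rfloor}\geq\frac{\lfloor N\rfloor}{N+\sqrt N/|D|}\Bigl(1-\frac dR\Bigr)^n\sigma=:\theta_\epsilon\,\sigma.
$$
Since $n\geq2$, we have $N\to\infty$ and $\theta_\epsilon\to1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first study the cells close to a jump. We then prove the upper bound, and finally the lower bound in the cases of finite and infinite variation.

\subsection{Cells close to a jump}

The function $g$ in the next lemma is needed only for Theorem~\ref{thm:closure}.

\begin{lemma}\label{lem:blow}
Let $(S,\nu,b)$ be a jump of $f\in\mathcal L$, let $\lambda,\delta>0$, and set $\Psi:=\int_S\varphi(|b|,\nu,\lambda)\,d\Haus$. There exist $g\in\BV$ and, for all small $\epsilon$, a Borel set $K_\epsilon\subset S$ and an $\epsilon$-packing $\mathcal P_\epsilon$, such that:
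\begin{itemize}
\item[(a)] $\Haus(S\setminus K_\epsilon)\leq\delta$ and $|Dg|(J_g\setminus K_\epsilon)\leq\delta$;
\item[(b)] $\LL^\lambda_\epsilon(f,\mathcal P_\epsilon)\geq\Psi-\delta$, and $\epsilon^{n-1}\#\mathcal P_\epsilon$ is bounded;
\item[(c)] $\LL^\lambda_\epsilon(f,\F)\leq\Psi+\delta$ for every $\epsilon$-packing $\F$ such that $\hat V\cap K_\epsilon\neq\emptyset$ for all $V\in\F$;
\item[(d)] $\osc(f-g,V)\leq\delta$ for every $\epsilon$-cell $V$ such that $\hat V$ meets $K_\epsilon$ or $V$ meets a cell of $\mathcal P_\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $R\geq\max\{1,d\}$. In this proof the constants in $O(\cdot)$ depend only on $n$, $m$, $D$, $\sup|b|$ and $\Haus(S)$, and $\epsilon$ is taken small after all other choices. It suffices to prove (a)--(d) with $O(1/R)$ in place of $\delta$.

\smallskip\noindent
\emph{Step 1: flat pieces.} By rectifiability and Lusin's theorem there are finitely many disjoint compact sets $K_i\subset S$, with $\Haus(S\setminus\bigcup_iK_i)\leq1/R$, and values $\nu_i$ of $\nu$ and $b_i$ of $b$, with the following properties. On $K_i$ we have $|\nu-\nu_i|+|b-b_i|\leq R^{-2}$, and $K_i$ lies in the graph $\Gamma_i$ of an $R^{-2}$-Lipschitz function on $\nu_i^\perp$. Let $\pi_i$ be the orthogonal projection onto $\nu_i^\perp$ and $\varphi_i:=\varphi(|b_i|,\nu_i,\lambda)$. By \eqref{eq:phibounds} and \eqref{eq:cont},
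\begin{equation}\label{eq:riemann}
\Psi=\sum_i\varphi_i\,\Haus(\pi_iK_i)+O(1/R).
\end{equation}
Let $E_i:=\Gamma_i+(0,\infty)\nu_i$. Choose $\zeta_i\in C^1_c(\Omega;[0,1])$ with disjoint supports, equal to $1$ near $K_i$, and such that $\sum_i\Haus((\Gamma_i\cap\supp\zeta_i)\setminus K_i)\leq1/R$. Set $T:=2nR$ and
$$
g:=\sum_i\zeta_ib_i\uno_{E_i},\qquad K_\epsilon:=\Bigl\{x\in\bigcup_iK_i:\ e_{T\epsilon}(x)\leq R^{-n-1}\Bigr\}.
$$
By the definition of a jump, $\Haus(\bigcup_iK_i\setminus K_\epsilon)\to0$. This gives (a).

\smallskip\noindent
\emph{Step 2: comparison with a half-space.} Let $x\in K_\epsilon\cap K_i$ and let $V\subset B_{T\epsilon}(x)$ be an $\epsilon$-cell. By \eqref{eq:osc}, the oscillation of $f-b(x)\uno_{x+H_{\nu(x)}}$ on $V$ is $O(1/R)$. In $B_{T\epsilon}(x)$ we have $g=b_i\uno_{E_i}$, and the sets $x+H_{\nu(x)}$, $x+H_{\nu_i}$ and $E_i$ agree outside the slab $\{y:|(y-x)\cdot\nu_i|\leq TR^{-2}\epsilon\}$. This slab contains a fraction $O(1/R)$ of $V$. Hence
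\begin{equation}\label{eq:compare}
\begin{gathered}
\osc(f,V)=|b_i|\,w_{\nu_i}\Bigl(\frac{V-x}\epsilon\Bigr)+O(1/R),\\
\osc(f-g,V)=O(1/R).
\end{gathered}
\end{equation}

\smallskip\noindent
\emph{Step 3: columns.} Partition $\nu_i^\perp$ into half-open cubes of side $R\epsilon$, and let $\mathcal U_i$ be the set of those that meet $\pi_i(K_\epsilon\cap K_i)$. Their union contains $\pi_i(K_\epsilon\cap K_i)$ and lies within distance $\sqrt nR\epsilon$ of the compact set $\pi_iK_i$. Thus
\begin{equation}\label{eq:count}
\lim_{\epsilon\to0}(R\epsilon)^{n-1}\#\,\mathcal U_i=\Haus(\pi_iK_i).
\end{equation}
For each $U\in\mathcal U_i$ choose $x_U\in K_\epsilon\cap K_i$ with $\pi_ix_U\in U$.

By \eqref{eq:rate}, the cylinder over $U$ contains $O(R^{n-1})$ disjoint $\epsilon$-cells, all within distance $d\epsilon$ of $x_U+\nu_i^\perp$, with
$$
\sum_V\Bigl(|b_i|\,w_{\nu_i}\Bigl(\frac{V-x_U}\epsilon\Bigr)-\lambda\Bigr)\geq\bigl(\varphi_i-O(1/R)\bigr)R^{n-1}.
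$$
They lie in $B_{T\epsilon/2}(x_U)$. The $K_i$ are disjoint compact subsets of $\Omega$, so the union of these families over all $i$ and $U$ is an $\epsilon$-packing $\mathcal P_\epsilon$. Now (b) follows from \eqref{eq:riemann}--\eqref{eq:count}. Every cell in (d) lies in $B_{T\epsilon}(x)$ for some $x\in K_\epsilon$, so (d) follows from \eqref{eq:compare}.

For (c), choose for each $V\in\F$ a point $y\in\hat V\cap K_\epsilon$. If $y\in K_i$, assign $V$ to the cube $U\in\mathcal U_i$ containing $\pi_iy$. The cells assigned to $U$ lie in $B_{T\epsilon}(x_U)$ and in the cylinder over the concentric open cube of side $(R+2d)\epsilon$. They also lie within distance $d\epsilon$ of $\Gamma_i$, so there are $O(R^{n-1})$ of them. By \eqref{eq:compare} and \eqref{eq:phi}, the sum of $\osc(f,V)-\lambda$ over these cells is at most
$$
\varphi_i(R+2d)^{n-1}+O(R^{n-2})=\bigl(\varphi_i+O(1/R)\bigr)R^{n-1}.
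$$
Summing over $i$ and $U$, and using \eqref{eq:riemann} and \eqref{eq:count}, we get (c).
\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{lem:far}
Let $f\in\BV$ and $\lambda>0$. Let $K_\epsilon$ be Borel sets, and let $\F_\epsilon$ be $\epsilon$-packings with $\hat V\cap K_\epsilon=\emptyset$ for all $V\in\F_\epsilon$. Then, as $\epsilon\to0$,
$$
\LL^\lambda_\epsilon(f,\F_\epsilon)\leq C|Df|(J_f\setminus K_\epsilon)+o(1).
$$
\end{lemma}

\begin{proof}
The Poincar\'e inequality in the convex set $\hat V$ and \eqref{eq:osc} give
$$
\epsilon^{n-1}\osc(f,V)\leq C|Df|(\hat V).
$$
Since $\hat V\subset B_{d\epsilon}(x)$ for all $x\in\hat V$, each point belongs to at most $C$ of the hulls. For the same reason, if $\osc(f,V)>\lambda$ then $\hat V$ is contained in
$$
X_\epsilon:=\bigl\{x\in\Omega:\ |Df|(\Omega\cap B_{d\epsilon}(x))>c\lambda\epsilon^{n-1}\bigr\}.
$$
The other cells give nonpositive terms, so $\LL^\lambda_\epsilon(f,\F_\epsilon)\leq C|Df|(X_\epsilon\setminus K_\epsilon)$. Finally, $|Df|(X_\epsilon\setminus J_f)\to0$ by \eqref{eq:density} and dominated convergence.
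\end{proof}

Let $f\in\BV$, and apply Lemma~\ref{lem:blow} to the jump $(S_t,\nu_f,f^+-f^-)$. Split any $\epsilon$-packing according to whether or not $\hat V$ meets $K_\epsilon$. Parts (a) and (c), together with Lemma~\ref{lem:far}, give
$$
\limsup_{\epsilon\to0}\LL^\lambda_\epsilon(f)\leq\int_{S_t}\varphi(j_f,\nu_f,\lambda)\,d\Haus+\delta+C\bigl(|Df|(J_f\setminus S_t)+t\delta\bigr).
$$
Letting $\delta\to0$ and then $t\to\infty$, we obtain
\begin{equation}\label{eq:upper}
\limsup_{\epsilon\to0}\LL^\lambda_\epsilon(f)\leq\int_{J_f}\varphi(j_f,\nu_f,\lambda)\,d\Haus.
\end{equation}
By Lemma~\ref{lem:dual}, $\limsup_\epsilon\I^M_\epsilon(f)$ does not exceed the right-hand side of \eqref{eq:main}.

\subsection{Lower bound: the contribution of the jumps}

Let $f\in\mathcal L$ be arbitrary. Lemma~\ref{lem:blow}(b) gives $\liminf_\epsilon\LL^\lambda_\epsilon(f)\geq\Phi^\lambda(f)$ for all $\lambda>0$. We claim that
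\begin{equation}\label{eq:lower}
\ell:=\liminf_{\epsilon\to0}\I^M_\epsilon(f)\geq\J^M(f).
\end{equation}
We may assume $\ell<\infty$. By Lemma~\ref{lem:dual} there are $\epsilon_k\to0$ and $\lambda_k>0$ with $\lambda_kM+\LL^{\lambda_k}_{\epsilon_k}(f)\leq\ell+o(1)$. The $\lambda_k$ are bounded, so we may assume $\lambda_k\to\lambda_0$. Since $\LL^\lambda_\epsilon(f)$ is nonincreasing in $\lambda$, for every $\lambda>\lambda_0$ we get
$$
\ell\geq\lambda_0M+\Phi^\lambda(f)\geq\J^M(f)-(\lambda-\lambda_0)M.
$$
This proves \eqref{eq:lower}.

If $f\in\BV$, the jumps on the sets $S_t$ show that $\Phi^\lambda(f)$ is at least the integral in \eqref{eq:upper}. Hence
\begin{equation}\label{eq:lagr}
\lim_{\epsilon\to0}\LL^\lambda_\epsilon(f)=\Phi^\lambda(f)=\int_{J_f}\varphi(j_f,\nu_f,\lambda)\,d\Haus,
\end{equation}
and \eqref{eq:lower} completes the proof of Theorem~\ref{thm:main}(i).

\subsection{Lower bound: infinite variation}

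\begin{lemma}\label{lem:bisect}
Let $A\subset\Omega$ be measurable. Let $N_\epsilon$ be the supremum of $\#\F$ over the $\epsilon$-packings such that $|A\cap V|=|V|/2$ for all $V\in\F$. Then
$$
\Per(A,\Omega)\leq C\liminf_{\epsilon\to0}\epsilon^{n-1}N_\epsilon.
$$
\end{lemma}

\begin{proof}
We may assume that the $\liminf$ is finite, and we work along a sequence realizing it. Fix an open set $\Omega'\Subset\Omega$ and $O\in G$. For $x\in\Omega'$ set $V_x:=x+\epsilon OD$ and $u_\epsilon(x):=|A\cap V_x|/|V_x|$. The functions $u_\epsilon$ are continuous and converge to $\uno_A$ in $L^1(\Omega')$.

Let $Z:=\{x\in\Omega':u_\epsilon(x)=1/2\}$. For small $\epsilon$, the cells $V_x$ attached to a maximal $2d\epsilon$-separated subset of $Z$ form a packing. That subset therefore has at most $N_\epsilon$ points, and $W:=\{\dist(\cdot,Z)\leq\epsilon\}$ has measure at most $CN_\epsilon\epsilon^n$. With $\dist(\cdot,\emptyset)=\infty$, define on $\Omega'$
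$$
v_\epsilon:=\min\{1,\dist(\cdot,Z)/\epsilon\}\,\uno_{\{u_\epsilon>1/2\}}.
$$
A segment in $\Omega'$ joining $\{u_\epsilon>1/2\}$ to its complement meets $Z$. Hence $v_\epsilon$ is locally $\epsilon^{-1}$-Lipschitz, and it is locally constant outside $W$. So $\int_{\Omega'}|\nabla v_\epsilon|\leq CN_\epsilon\epsilon^{n-1}$. Since $|W|\to0$, we have $v_\epsilon\to\uno_A$ in $L^1(\Omega')$. We conclude by lower semicontinuity, letting $\Omega'\uparrow\Omega$.
\end{proof}

Let now $f\in\mathcal L\setminus\BV$ be $\Z$-valued. Suppose first that some set $A=\{f\geq k\}$ has infinite perimeter in $\Omega$. If $|A\cap V|=|V|/2$, then
$$
\osc(f,V)\geq\frac12\,|f_{V\cap A}-f_{V\setminus A}|\geq\frac12.
$$
For small $\epsilon$, Lemma~\ref{lem:bisect} provides a packing with $\lfloor M\epsilon^{1-n}\rfloor$ such cells, and (ii) follows.

Otherwise the truncations $f_k:=\max\{-k,\min\{f,k\}\}$ belong to $\BV$, and $|Df_k|(\Omega)\to\infty$. Truncation does not increase the oscillation on a cell $V$. Indeed, $E:=V\cap\{f_k>(f_k)_V\}$ is empty or a superlevel set of $f$ in $V$, and $h:=f-f_k$ is a nondecreasing function of $f$. Thus $\int_E(h-h_V)\geq0$, and
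$$
\osc(f_k,V)=\frac2{|V|}\int_E\bigl(f_k-(f_k)_V\bigr)\leq\frac2{|V|}\int_E(f-f_V)\leq\osc(f,V).
$$
By the coarea formula and Theorem~\ref{thm:FV}, the derivative of a $\Z$-valued function in $\BV$ is concentrated on the jump set, where the jump is at least $1$. For $a\geq1$ we have $(a/2-\lambda)^+\geq a(1/2-\lambda)^+$. So (i) and \eqref{eq:phibounds} yield
\begin{align*}
\liminf_{\epsilon\to0}\I^M_\epsilon(f)&\geq\inf_{\lambda>0}\bigl\{\lambda M+c\,|Df_k|(\Omega)(1/2-\lambda)^+\bigr\}\\
&=\frac12\min\bigl\{M,c\,|Df_k|(\Omega)\bigr\}.
\end{align*}
Letting $k\to\infty$ proves (ii). The last assertion of Theorem~\ref{thm:main} follows because $\I^M_\epsilon(\uno_A)\leq M/2$.\hfill$\square$

\subsection{Proof of Corollary \ref{cor:iso}}

We claim that for rotated cubes
\begin{equation}\label{eq:phiiso}
\varphi(a,\nu,\lambda)=(a/2-\lambda)^+.
\end{equation}
By homogeneity and \eqref{eq:phibounds} we may take $a=1$ and $\lambda\leq1/2$. A cube centered at $0$ with a face parallel to $\nu^\perp$ gives the lower bound. For the upper bound we use Hadwiger's inequality
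$$
|E|(1-|E|)\leq\frac14\Per(E,Q)\qquad\text{for measurable $E\subset Q$},
$$
see \cite{Ha} and \cite[Appendix]{ABBF}. Together with $w_\nu\leq1/2$, it gives
$$
w_\nu(V)-\lambda\leq(1-2\lambda)w_\nu(V)\leq(1/2-\lambda)\Haus(V\cap\nu^\perp).
$$
The sets $V\cap\nu^\perp$ are disjoint subsets of $U$, so \eqref{eq:phiiso} follows.

Now \eqref{eq:iso} follows from \eqref{eq:main} and \eqref{eq:rearr}. Let $f\in\BV$ be $\Z$-valued. If $\Haus(J_f)\leq M$, the integral in \eqref{eq:iso} equals $|Df|(\Omega)$. If not, both this integral and $|Df|(\Omega)$ are at least $M$. This proves \eqref{eq:isoZ} for $f\in\BV$, and Theorem~\ref{thm:main}(ii) covers the remaining case.\hfill$\square$

\section{Variants}\label{sec:variants}

\subsection{Cubes parallel to the axes}

We prove parts (i) and (ii) of Theorem~\ref{thm:bbm}. Let $X:=\xi\cdot\nu$, with $\xi$ uniformly distributed in $Q_0$, and let $F$ be the distribution function of $X$. Then $w_\nu(Q_0+x)=w(x\cdot\nu)$, where $w:=2F(1-F)$.

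\begin{proof}[Proof of {\rm (i)}]
The upper bounds follow from Corollary~\ref{cor:iso}. By Theorem~\ref{thm:main}, homogeneity and \eqref{eq:rearr}, the lower bounds follow from $\varphi(1,\nu,\lambda)\geq(2/7-\lambda)^+$.

Let $U\subset\nu^\perp$ be a cube of side $R>d$. From the grid of unit cubes with centers in $z+\Z^n$, keep those whose center $x$ satisfies $|x\cdot\nu|<1/2$ and projects into the cube of side $R-d$ concentric with $U$. Averaging over $z\in Q$ and letting $R\to\infty$, we get
$$
\varphi(1,\nu,\lambda)\geq\int_{-1/2}^{1/2}w(t)\,dt-\lambda.
$$
If $X'$ is an independent copy of $X$, then $\int_\R w=\E|X-X'|$. By a theorem of Lata{\l}a and Oleszkiewicz \cite{LO}, every linear combination $Y$ of independent symmetric uniform variables satisfies $\E|Y|\geq(2\,\E Y^2/\pi)^{1/2}$. Since $\E(X-X')^2=1/6$, this gives $\int_\R w\geq1/\sqrt{3\pi}$. On the other hand $\E X^4\leq1/48$ and $(|x|-\frac12)^+\leq\frac{27}{32}x^4$, so
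$$
\int_{|t|>1/2}w\,dt\leq2\,\E\Bigl(|X|-\frac12\Bigr)^+\leq\frac9{256}.
$$
Finally, $1/\sqrt{3\pi}-9/256>0.29>2/7$.
\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
For $x,y\in\nu^\perp$, the translates of $Q_0\cap\nu^\perp$ by $x$ and $y$ are disjoint exactly when $\|x-y\|_\infty\geq1$, that is, when $Q_0+x$ and $Q_0+y$ are disjoint. So $p(\nu)$ is the maximal number of points per unit area of a subset of $\nu^\perp$ that is $1$-separated for $\|\cdot\|_\infty$.

The function $w$ is continuous, has compact support, and equals $1/2$ only at $0$. Hence $t_\lambda:=\sup\{|t|:w(t)>\lambda\}$ tends to $0$ as $\lambda\uparrow1/2$. If disjoint unit cubes have $w_\nu>\lambda$, the projections of their centers on $\nu^\perp$ are $(1-2t_\lambda)$-separated. Using \eqref{eq:rate} with $R\to\infty$ we get
\begin{equation}\label{eq:slope}
p(\nu)\leq\frac{\varphi(1,\nu,\lambda)}{1/2-\lambda}\leq(1-2t_\lambda)^{1-n}p(\nu).
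\end{equation}
The first inequality holds for all $\lambda<1/2$, and the second as soon as $t_\lambda<1/2$. The quotient is uniformly bounded by \eqref{eq:phibounds}.

If $\Per(A,Q)=\infty$ then $[\uno_A]=1/2$. Otherwise, by \eqref{eq:main}, $[\uno_A]<1/2$ if and only if
$$
\int_{Q\cap\partial^*A}\varphi(1,\nu_A,\lambda)\,d\Haus<\frac12-\lambda\qquad\text{for some $\lambda\in(0,1/2)$.}
$$
By \eqref{eq:slope} and dominated convergence, this is equivalent to $\int_{Q\cap\partial^*A}p(\nu_A)\,d\Haus<1$.
\end{proof}

\begin{remark}\label{rem:open}
It is stated without detailed proof in \cite[Remark~4.4]{ABBF} that $[\uno_A]\geq\frac12\min\{1,\Per(A,Q)/K_n\}$, where $K_n$ is the maximal area of a hyperplane section of $Q$. By \cite{Ba}, $K_n=\sqrt2$, so this would improve the constant $2/7$.

That statement is equivalent to the inequality $p(\nu)\geq1/\sqrt2$ for all $\nu$. Sufficiency follows from \eqref{eq:slope} and Theorem~\ref{thm:main}. For necessity, apply (ii) to a union of slabs orthogonal to $\nu$ with $\Per(A,Q)=\sqrt2$. Hence the statement holds for $n\leq3$. For large $n$ it would force the diagonal sections, whose area tends to $\sqrt{6/\pi}$, to pack with density above $0.97$. We can neither prove nor disprove this. The lattice version of this packing problem governs the best constant in Siegel's lemma \cite{Al}.
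\end{remark}

\subsection{A characterization of the closure of $BV$}

We prove Theorem~\ref{thm:closure}. Its first assertion is \eqref{eq:lower}.

\begin{proof}[Proof that {\rm (b)} implies {\rm (a)}]
Fix $\delta>0$ and set $\lambda:=\delta$. For large $M$ we have $\J^M(f)<\lambda M$. So $\Phi^{\lambda'}(f)<\infty$ for some $\lambda'<\lambda$, and hence $\Phi^\lambda(f)<\infty$. Choose a jump with $\Psi\geq\Phi^\lambda(f)-\delta$, and let $g$, $K_\epsilon$, $\mathcal P_\epsilon$ be given by Lemma~\ref{lem:blow}.

Let $\F_\epsilon$ be any $\epsilon$-packings with at most $\epsilon^{1-n}$ cells, and let $\F'_\epsilon\subset\F_\epsilon$ consist of the cells to which Lemma~\ref{lem:blow}(d) does not apply. Then $\mathcal P_\epsilon\cup\F'_\epsilon$ is a packing with $M_\epsilon\epsilon^{1-n}$ cells, where $M_\epsilon$ is bounded. Along any sequence with $M_\epsilon\to M_0$, and for every $M>M_0$, assumption (b) gives
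$$
\limsup\LL^\lambda_\epsilon(f,\mathcal P_\epsilon\cup\F'_\epsilon)\leq\J^M(f)-\lambda M_0\leq\Phi^\lambda(f)+\lambda(M-M_0).
$$
Since $\LL^\lambda_\epsilon(f,\mathcal P_\epsilon)\geq\Phi^\lambda(f)-2\delta$, it follows that $\limsup_\epsilon\LL^\lambda_\epsilon(f,\F'_\epsilon)\leq2\delta$. Lemma~\ref{lem:far} and Lemma~\ref{lem:blow}(a) give $\limsup_\epsilon\LL^\lambda_\epsilon(g,\F'_\epsilon)\leq C\delta$. Using Lemma~\ref{lem:blow}(d) on $\F_\epsilon\setminus\F'_\epsilon$, we obtain
$$
\limsup_{\epsilon\to0}\epsilon^{n-1}\sum_{V\in\F_\epsilon}\osc(f-g,V)\leq\delta+(2\delta+\lambda)+(C\delta+\lambda).
$$
Thus $\langle f-g\rangle\leq C\delta$.
\end{proof}

\begin{proof}[Proof that {\rm (a)} implies {\rm (b)}]
Let $g_k\in\BV$ satisfy $\langle f-g_k\rangle\to0$. Each $\I^M_\epsilon$ is a seminorm, and splitting packings gives $\limsup_\epsilon\I^M_\epsilon(h)\leq(M+1)\langle h\rangle$. By Theorem~\ref{thm:main}, $\ell(M):=\lim_\epsilon\I^M_\epsilon(f)$ therefore exists and equals $\lim_k\J^M(g_k)$. Also
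$$
\ell(M)\leq C|Dg_k|(\Omega)+(M+1)\langle f-g_k\rangle\qquad\text{for all $k$,}
$$
so $\ell(M)=o(M)$. In view of \eqref{eq:lower}, it remains to show that $\ell(M)\leq\J^M(f)$.

Let $\nu$ be a Borel unit normal to $\Sigma:=\bigcup_kJ_{g_k}$. By Theorem~\ref{thm:FV}, at $\Haus$-a.e. $x\in\Sigma$ the blow-up of $g_k$ is a constant plus $b_k(x)\uno_{H_{\nu(x)}}$, where $b_k=0$ outside $J_{g_k}$. Apply \eqref{eq:main} to $g_k-g_l$, and use \eqref{eq:phibounds} and \eqref{eq:rearr}. We get
$$
\int_0^1|b_k-b_l|^*\,dt\leq C\langle g_k-g_l\rangle.
$$
Hence $b_k$ converges in $(L^1+L^\infty)(\Sigma)$ to a Borel function $b$.

We claim that $(S,\nu,b)$ is a jump of $f$ for every Borel set $S\subset\Sigma$ of finite measure on which $b$ is bounded. It suffices to check convergence in measure on a compact set $K\subset S$ contained in a $1$-Lipschitz graph. We have
\begin{align*}
e_r(x)\leq{}&\osc(f-g_k,B_r(x))+\osc\bigl(g_k-b_k(x)\uno_{x+H_{\nu(x)}},B_r(x)\bigr)\\
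&+|b(x)-b_k(x)|.
\end{align*}
The second term tends to $0$ a.e. as $r\to0$, and the third tends to $0$ in measure on $K$ as $k\to\infty$. For the first term, fix $t>0$ and let
$$
Y_r:=\{x\in K:\osc(f-g_k,B_r(x))>t\}.
$$
Since $D$ contains a ball, each $B_r(x)$ lies in an $\epsilon$-cell with $\epsilon=Cr$. For $x\in Y_r$ the oscillation of $f-g_k$ on this cell is at least $ct$, by \eqref{eq:osc}. A maximal $2d\epsilon$-separated subset of $Y_r$ has at least $c\epsilon^{1-n}\Haus(Y_r)$ points, and for small $r$ the corresponding cells form a packing. Therefore
$$
\limsup_{r\to0}\min\{1,\Haus(Y_r)\}\leq C\langle f-g_k\rangle/t.
$$
Letting $k\to\infty$ proves the claim.

It follows that $\Phi^\lambda(f)\geq\int_\Sigma\varphi(|b|,\nu,\lambda)\,d\Haus$. By subadditivity and \eqref{eq:phibounds}, for all $\lambda,\lambda'>0$,
$$
\J^M(g_k)\leq\lambda M+\Phi^\lambda(f)+\lambda'M+C\int_\Sigma\bigl(|b-b_k|/2-\lambda'\bigr)^+d\Haus.
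$$
By \eqref{eq:rearr}, the infimum over $\lambda'$ of the last two terms tends to $0$ as $k\to\infty$. Taking the infimum over $\lambda$ we get $\ell(M)\leq\J^M(f)$.
\end{proof}

\subsection{Two counterexamples}\label{sec:examples}

Here $\Omega=D=Q$, $G=O(n)$, and $f(x)=u(x_1)$.

\smallskip\noindent
\emph{The bound on cardinality cannot be relaxed.} Let $M_\epsilon\to\infty$. The nondecreasing functions $u:(0,1)\to[0,1]$ form a complete metric space under the $L^1$ distance. On this space $u\mapsto\I^{M_\epsilon}_\epsilon(f)$ is continuous for each fixed $\epsilon$.

Step functions rising from $0$ to $1$ are dense, and for them $\liminf_\epsilon\I^{M_\epsilon}_\epsilon(f)\geq1/2$ by \eqref{eq:iso}. Continuous piecewise affine functions are also dense, and for them $\limsup_\epsilon\I^{M_\epsilon}_\epsilon(f)\leq1/\sqrt{12}<0.3$. Indeed, if $f$ is affine on a cube $V$, the Cauchy--Schwarz inequality gives $\epsilon^{n-1}\osc(f,V)\leq|Df|(V)/\sqrt{12}$, and the other cubes contribute $O(\epsilon)$ in total. Hence the sets
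$$
\bigcup_{\epsilon<1/k}\{u:\I^{M_\epsilon}_\epsilon(f)>0.4\},\qquad\bigcup_{\epsilon<1/k}\{u:\I^{M_\epsilon}_\epsilon(f)<0.3\}
$$
are open and dense for each $k$. By Baire's theorem, $\I^{M_\epsilon}_\epsilon(f)$ has no limit for a residual set of $u$. The corresponding functions $f$ belong to $BV(Q)$.

\smallskip\noindent
\emph{The truncation in \eqref{eq:isoZ} cannot be removed.} Let $r_k:=2^{-k^2}$ for $k\geq1$. Set $u=0$ on $(0,\frac12)$. On $(\frac12+r_{k+1},\frac12+r_k)$ set $u=1$ for odd $k$ and $u=2$ for even $k$. Take $\epsilon_k:=\sqrt{r_kr_{k+1}}$.

For even $k$, use $\lfloor1/\epsilon_k\rfloor^{n-1}$ cubes centered on $\{x_1=1/2\}$ and parallel to the axes. They give $\I^1_{\epsilon_k}(f)\geq1-o(1)$. For odd $k$, consider any $\epsilon_k$-cube. If it lies in $\{x_1>1/2\}$, then $f$ takes only the values $1$ and $2$ on it. Otherwise $f$ takes only the values $0$ and $1$, outside a fraction $O(r_{k+1}/\epsilon_k)$ of the cube. Thus $\I^1_{\epsilon_k}(f)\leq1/2+o(1)$ for odd $k$, and $\I^1_\epsilon(f)$ has no limit.

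\section{Appendix: proof of Theorem \ref{thm:bbm}(iii)}

By the symmetries of the square we may assume that the line $\nu^\perp$ has direction $\alpha(1,\kappa)$. Let $V$ be a unit square meeting this line. If the chord $V\cap\nu^\perp$ has horizontal projection of length $s\in(0,1]$, then its length is $s/\alpha$. If $s=1$, the largest possible value of $w_\nu(V)$ is $1/2$. If $s<1$, the chord cuts off a triangle of area $\kappa s^2/2$, so
$$
w_\nu(V)=\kappa s^2-\kappa^2s^4/2.
$$
In \eqref{eq:phi} the chords are disjoint subsets of $U$. Hence $\varphi(1,\nu,\lambda)$ is at most the supremum of $\alpha(w_\nu(V)-\lambda)^+/s$. The function $\kappa s-\kappa^2s^3/2-\lambda/s$ is nondecreasing for $s\leq1/2$, so we obtain the inequality $\leq$ in \eqref{eq:plane}.

Conversely, let $V$ have a chord with endpoints $x,y$ and $s\geq1/2$. Consider the squares
$$
V+2k(y-x),\qquad 2y-V+2k(y-x),\qquad k\in\Z.
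$$
All of them have the same value of $w_\nu$. Their chords are the open segments between consecutive points of $x+\Z(y-x)$.

Two squares of the same kind are disjoint because $2s\geq1$. Two squares of different kinds are reflections of each other in a point of $x+\Z(y-x)$. This point belongs to neither square, so they are disjoint by convexity. The family has $\alpha/s$ squares per unit length, and \eqref{eq:plane} follows.

For $\lambda=0$, \eqref{eq:plane} becomes
$$
\varphi(1,\nu,0)=\alpha\max\Bigl\{\frac12,\sqrt{\frac{8\kappa}{27}}\Bigr\},\qquad\alpha=(1+\kappa^2)^{-1/2}.
$$
On $[0,1]$, $\alpha$ decreases with $\kappa$ and $\alpha\sqrt\kappa$ increases. So the minimum over $\nu$ is attained at $\kappa=27/32$, and it equals $\gamma:=16/\sqrt{1753}$.

The optimal family has $s=1$ if $\kappa\leq27/32$, and $s^2=2/(3\kappa)$ otherwise. In both cases $\alpha/s\leq1$. Testing with this family gives
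$$
\varphi(1,\nu,\lambda)\geq\varphi(1,\nu,0)-\lambda\geq\gamma-\lambda.
$$
As before, part (i) then holds with $\gamma$ in place of $2/7$. Finally, let $A$ be a triangle cut from a corner of $Q$ by a segment of slope $\pm27/32$ and length at most $1$. Letting $\lambda\to0$ in \eqref{eq:main} gives $[\uno_A]\leq\gamma\,\Per(A,Q)$, so $\gamma$ is optimal.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{Al} {\sc I. Aliev:} {\em Siegel's lemma and sum-distinct sets.} Discrete Comput. Geom., {\bf 39} (2008), 59--66.

\bibitem{ABBF} {\sc L. Ambrosio, J. Bourgain, H. Brezis, A. Figalli:} {\em $BMO$-type norms related to the perimeter of sets.} Comm. Pure Appl. Math., {\bf 69} (2016), 1062--1086. Numbering as in arXiv:1407.2023.

\bibitem{AC} {\sc L. Ambrosio, G. E. Comi:} {\em Anisotropic surface measures as limits of volume fractions.} In ``Current Research in Nonlinear Analysis'', Springer, 2018, 1--32.

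\bibitem{AFP} {\sc L. Ambrosio, N. Fusco, D. Pallara:} {\em Functions of bounded variation and free discontinuity problems.} Oxford University Press, 2000.

\bibitem{ALMO} {\sc J. Antezana, M. Levi, J. Marzo, J. Ortega-Cerd\`a:} {\em Functions of bounded variation and point processes.} arXiv:2606.08304.

\bibitem{ABD1} {\sc A. Arroyo-Rabasa, P. Bonicatto, G. Del Nin:} {\em Representation of the total variation as a $\Gamma$-limit of $BMO$-type seminorms.} arXiv:2112.03832.

\bibitem{ABD2} {\sc A. Arroyo-Rabasa, P. Bonicatto, G. Del Nin:} {\em Local Poincar\'e constants and mean oscillation functionals for $BV$ functions.} arXiv:2402.10794.

\bibitem{Ba} {\sc K. Ball:} {\em Cube slicing in $\R^n$.} Proc. Amer. Math. Soc., {\bf 97} (1986), 465--473.

\bibitem{BBM} {\sc J. Bourgain, H. Brezis, P. Mironescu:} {\em A new function space and applications.} J. Eur. Math. Soc., {\bf 17} (2015), 2083--2101.

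\bibitem{DFP} {\sc G. De Philippis, N. Fusco, A. Pratelli:} {\em On the approximation of $SBV$ functions.} Rend. Lincei Mat. Appl., {\bf 28} (2017), 369--413.

\bibitem{FFGS} {\sc F. Farroni, N. Fusco, S. Guarino Lo Bianco, R. Schiattarella:} {\em A formula for the anisotropic total variation of $SBV$ functions.} J. Funct. Anal., {\bf 278} (2020), 108451.

\bibitem{FMS} {\sc N. Fusco, G. Moscariello, C. Sbordone:} {\em A formula for the total variation of $SBV$ functions.} J. Funct. Anal., {\bf 270} (2016), 419--446.

\bibitem{Ha} {\sc H. Hadwiger:} {\em Gitterperiodische Punktmengen und Isoperimetrie.} Monatsh. Math., {\bf 76} (1972), 410--418.

\bibitem{JY} {\sc H. Jia, X. Yan:} {\em From sharp self-improvement to exact perimeter formulas in Bourgain--Brezis--Mironescu spaces.} arXiv:2610.04849.

\bibitem{LO} {\sc R. Lata{\l}a, K. Oleszkiewicz:} {\em A note on sums of independent uniformly distributed random variables.} Colloq. Math., {\bf 68} (1995), 197--206.

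\bibitem{Po} {\sc A. Poliakovsky:} {\em Jump detection in Besov spaces via a new BBM formula. Applications to Aviles--Giga type functionals.} arXiv:1703.04208.

\end{thebibliography}
\end{document}
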